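\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\cO{\mathcal{O}}
\def\tN{\widetilde N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Free actions on intersections of quadrics]{A computer-free classification of free actions on complete intersections of four quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a proof by hand of Hua's classification of the finite groups acting freely on smooth or nodal complete intersections of four quadrics in $\PP^7$. The proof rests on the fact that the involutions of such a group, together with the identity, form a subgroup of order at most eight. It yields the conjugacy classes of actions, the invariant threefolds and their singularities.
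\end{abstract}

\maketitle

\section{Introduction}

Beauville \cite{B} found a smooth intersection of four quadrics in $\PP^7$ with a free action of the quaternion group $H_8$. Hua \cite{H} then classified the free actions on all such threefolds with at most ordinary double points (nodes). The groups have order at most $64$. Those of order at most $32$ act on smooth threefolds, and five groups of order $64$ act on nodal ones. Hua's proof runs a character test in GAP over all groups of order $256$ and $512$, more than ten million in all, and checks smoothness in Macaulay2. The smooth case also follows from Braun's computer search \cite{Br}. We know of no other proofs.

We prove the classification (Theorem \ref{main}) with no machine computation and no tables of groups. The starting point is Hua's use of the holomorphic Lefschetz formula. We observe that it forces the involutions to act on the defining quadrics by scalars, so that together with the identity they form a subgroup $N$ of order at most $8$. If $|N|=4$, the group is an extension of an abelian group by at most three further cosets, each of one of two kinds. If $|N|=8$, the classification reduces to choosing a line through each point of the Fano plane. The singularities are then read off from the minors of $4\times4$ matrices. In all five cases of order $64$ the matrix is skew-symmetric, and its vanishing principal minors produce the nodes.

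The two nodal families are not new. One is due to Gross and Popescu \cite{GP}, who found its nodes by studying the discriminant; its nonabelian groups are due to Borisov and Hua \cite{BH}. The other is due to Hua \cite{H}. We prove everything that we use about them. The number of involutions also appears in a character computation of Wan \cite[Corollary 4.2]{W}, made for a different purpose.

Section \ref{trace} proves the trace formula and illustrates it on Beauville's example. Section \ref{prelim} introduces $N$. Section \ref{class} determines the possible groups, and Section \ref{results} constructs them and states the theorem. Section \ref{ci} completes the proof by constructing the threefolds. Section \ref{res} deduces the existence of equivariant small resolutions.

\section{The trace formula and Beauville's example}\label{trace}

Let $V$ be the space of linear forms on $\PP^7$ over $\CC$. Let $X$ be a complete intersection, with arbitrary singularities, cut out by a four-dimensional space $W\subset\Sym^2V$. For a finite group $G\subset\PGL(V)$ let $\Gamma$ be its full preimage in $\GL(V)$.

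\begin{lemma}\label{lef}
Suppose that $G$ acts freely on $X$. Then $\tr(g|V)=0$ for every nonscalar $g\in\Gamma$, and
\[
\tr(g|W)=\tfrac12\tr(g^2|V)\qquad\text{for every }g\in\Gamma .
\]
\end{lemma}

\begin{proof}
The formula is clear for scalars. Otherwise rescale $g$ to have the same order as its image in $G$. The eigensheaves of the direct image of $\cO_X(k)$ on $X/\langle g\rangle$ are line bundles $\mathcal L\otimes\mathcal M^j$ with $\mathcal M$ torsion. Their Euler characteristic is polynomial and periodic in $j$, hence constant. For $k>0$ the higher cohomology vanishes, so $g$ has trace zero on $H^0(\cO_X(1))=V$ and on $H^0(\cO_X(2))=\Sym^2V/W$. Finally, $\tr(g|\Sym^2V)=\frac12\bigl(\tr(g|V)^2+\tr(g^2|V)\bigr)$.
\end{proof}

In Beauville's example $V$ is the regular representation of $H_8$. The lemma says that $W$ is the regular representation of $H_8/\{\pm1\}$, so the elements acting trivially on $W$ are those of order at most two. In the dihedral group of order $8$ such elements do not form a subgroup, which is why that group does not occur. We now apply this reasoning in general.

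\section{Preliminaries on projective representations}\label{prelim}

In this section and the next, $G$ acts freely on $X$. A subgroup of $G$ \emph{lifts} if it is the isomorphic image of a subgroup of $\Gamma$. We use two textbook facts \cite[III.8, V.25]{Hup}. A $2$-group with only one involution is cyclic or generalized quaternion. Such groups have trivial Schur multiplier, so all their projective representations lift.

Put $N=\{g\in G: g^2=1\}$, and let $\tN\subset\Gamma$ be its preimage.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item[(a)] The central extension $\Gamma$ determines $G$ up to conjugacy. The complete intersections on which $G$ acts freely form an irreducible family.
\item[(b)] A subgroup that lifts has order dividing $8$. In particular $g^8=1$ for all $g\in G$.
\item[(c)] $N$ is a normal subgroup, $\tN$ is abelian, and $N$ lifts.
\item[(d)] The weight decomposition $V=\bigoplus_{t\in T}V_t$ under $\tN$ has $|N|$ summands of equal dimension, and $W\subset U:=\bigoplus_t\Sym^2V_t$.
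\item[(e)] If $g\in\Gamma\setminus\tN$ preserves $V_t$, then $\tr(g|V_t)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lef} determines the characters of $V$ and $W$ from the extension. The submodules of $\Sym^2V$ with a given character form a product of Grassmannians, in which the conditions on $X$ are open. This gives (a). For a subgroup that lifts, $V$ is a multiple of the regular representation. This gives (b).

Let $g\in\Gamma$ have finite order. If $g^2$ is a scalar $\lambda$, then $\tr(g|W)=4\lambda$, so $g$ acts on $W$ as $\lambda$. Otherwise $\tr(g|W)=0$. Thus $N$ is the kernel of $G\to\PGL(W)$, and $n\mapsto n^2$ is a homomorphism on $\tN$. Hence $\tN$ is abelian, and it splits because $\CC^*$ is divisible. This proves (c), and (d) follows since $U$ is the subspace of $\Sym^2V$ on which each $n\in\tN$ acts as $n^2$. For (e), the projector onto $V_t$ is a linear combination of elements $n\in\tN$, and $\tr(gn|V)=0$ for each of them.
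\end{proof}

\section{Classification}\label{class}

If $|N|=2$ then $G$ lifts, so it is $\ZZ_2$, $\ZZ_4$, $\ZZ_8$ or $H_8$, with at most one conjugacy class each. Two cases remain. In $\ZZ_m\rtimes_r\ZZ_n$ a generator of $\ZZ_n$ acts by the $r$-th power. In $\ZZ_m\rtimes H_8$, with $H_8=\langle b,y\rangle$, the element $b$ acts trivially and $y$ acts by the third power.

\subsection{Three involutions}

\begin{prop}\label{three}
If $|N|=4$, then $G$ is one of the groups in Step 3 below. Each of the fifteen entries there gives at most one conjugacy class.
\end{prop}

\begin{proof}
\emph{Step 1: a homomorphism $\phi\colon G\to N$.}
We first show that $N$ is central. If $g$ does not commute with $n\in N$, then $ngn^{-1}=gz$, where $z$ is the involution of $\langle g\rangle$. If $g$ has order $4$, then $gn$ is an involution outside $N$, which is absurd. If $g$ has order $8$, lifts with $g^8=n^2=1$ satisfy $ngn^{-1}=\zeta g^5$ with $\zeta^8=\zeta^6=1$, so $\zeta=\pm1$. Multiplying $g$ by a primitive eighth root of unity changes this sign. So a subgroup of order $16$ lifts, contradicting Lemma \ref{basic}(b).

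Commutators of lifts now define a homomorphism $\phi\colon G\to\Hom(N,\pm1)$. Identify the target with $N$ by sending a nontrivial character to the involution in its kernel. Put $K=\ker\phi\supset N$. Since a matrix commutes with its powers,
\begin{equation}\label{phi}
\phi(g)\text{ is the involution of }\langle g\rangle\text{ whenever }g\notin K.
\end{equation}
A lift of $k\in K\setminus N$ acts on each of the four planes $V_t$ with trace zero. Its square is then scalar on $V_t$, so $k^2\in N$ by Lemma \ref{basic}(e). Traceless $2\times2$ matrices with traceless product anticommute, so
\begin{equation}\label{anti}
\text{lifts of }k,k'\in K\text{ anticommute if }k,k',kk'\notin N,
\end{equation}
and they commute otherwise. Hence $K$ is abelian, equal to $N$, $\ZZ_4\times\ZZ_2$ or $\ZZ_4\times\ZZ_4$.

\emph{Step 2: the cosets of $K$.}
Squaring embeds $K/N$ in the central subgroup $N$, so $G$ acts trivially on $K/N$. Thus $(kg)^2\in g^2N$ for $k\in K$, and all elements of a coset $Kg\ne K$ have the same order. Call the coset \emph{short} if this order is $4$ and \emph{long} if it is $8$.

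If $Ky$ is short, then $(ky)^2=\phi(y)=y^2$ by \eqref{phi}, so $y$ inverts $K$.

If $Kx$ is long, write $K=\langle x^2\rangle\times\langle b\rangle$. We claim that
\begin{equation}\label{long}
xbx^{-1}\in\{b,\ bx^4\}.
\end{equation}
Otherwise $b$ has order $4$, and $x$ inverts an element $k\in\{b,bx^2\}$. Their lifts satisfy $xkx^{-1}=\lambda k^{-1}$ for a scalar $\lambda$, so the lifts of $x^2$ and $k$ commute. This contradicts \eqref{anti}.

\emph{Step 3: the groups.}
\begin{enumerate}
\item[(i)] $G=K$. We get $\ZZ_2\times\ZZ_2$, $\ZZ_4\times\ZZ_2$, $\ZZ_4\times\ZZ_4$.

\item[(ii)] $G=K\cup Kx$ with $Kx$ long. By \eqref{long}, $G=\langle x\rangle\rtimes\langle b\rangle$ is $\ZZ_8\times\ZZ_2$, $\ZZ_8\times\ZZ_4$ or $\ZZ_8\rtimes_5\ZZ_4$.

\item[(iii)] $G=K\cup Ky$ with $Ky$ short. If $y^2$ is not a square in $K$, write $K=\langle x\rangle\times\langle y^2\rangle$; we get $\ZZ_2\times\ZZ_4$ and $\ZZ_4\rtimes_3\ZZ_4$. If $y^2=b^2$ with $b\in K$, write $K=\langle x\rangle\times\langle b\rangle$; we get $\ZZ_2\times H_8$ and $\ZZ_4\rtimes H_8$.

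\item[(iv)] $[G:K]=4$, with two short cosets $Ky$, $Ky'$. Then $x=y'y^{-1}$ centralizes $K$, and $yxy^{-1}=x^{-1}y'^2y^{-2}=x^{-1}\phi(x)$. If $Kx$ is short, then $x$ also inverts $K$, so $K=N$ and $G=\ZZ_4\times\ZZ_4$. If $Kx$ is long, then $yxy^{-1}=x^3$. We get $\ZZ_8\rtimes_3\ZZ_4$ if $|K|=8$. If $|K|=16$, we choose $b\in K$ with $b^2=y^2$ and get $\ZZ_8\rtimes H_8$.

\item[(v)] $[G:K]=4$, with two long cosets $Kx$, $Ky$. Then $x^4\ne y^4$, so $K=\langle x^2\rangle\times\langle y^2\rangle$. By \eqref{long}, $x$ sends $y^2$ to $y^2x^{4\epsilon}$ and $y$ sends $x^2$ to $x^2y^{4\delta}$, with $\epsilon,\delta\in\{0,1\}$. So $xy$ does not invert $x^2$, and its coset is long. Then $(xy)^4=x^4y^4$, so $(xy)^2\in x^2y^2N$, and $xy$ fixes $x^2y^2$. Hence $\epsilon=\delta=0$ and $K$ is central. Now $[x,y]$ generates the commutator subgroup, and $[x,y]^2=[x^2,y]=1$. After relabelling the three cosets, $[x,y]\in\langle x^4\rangle$. We get $\ZZ_8\times\ZZ_8$ and $\ZZ_8\rtimes_5\ZZ_8$.
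\end{enumerate}

\emph{Step 4: the extensions.}
Rename $b$ as $y$ in (ii). Then every entry is $\langle x\rangle\rtimes\langle y\rangle$ or $\langle x\rangle\rtimes\langle b,y\rangle$ with $\langle b,y\rangle=H_8$. Let $m$ be the order of $x$, and lift the two factors separately. Then $\Gamma$ is determined by the scalars in
\[
yxy^{-1}=\zeta x^r,\qquad bxb^{-1}=\eta x .
\]
In (i), $\zeta=1,1,-1$ respectively. In (ii), $\zeta$ has the same order as $y$, by \eqref{phi} if $y^2=1$ and by \eqref{anti} otherwise. In (iii)--(v), $y$ anticommutes with $x^{m/2}$ by \eqref{phi}, so $\zeta$ has order $m$. Replacing $x$ by an odd power turns $\zeta$ into any root of unity of the same order. Finally $b\in K$, so $\eta$ has order $m/2$ by \eqref{anti}. After replacing $b$ by $b^{-1}$ if necessary, $\eta=\zeta^2$. Lemma \ref{basic}(a) finishes the proof.
\end{proof}

\subsection{Seven involutions}

Let $|N|=8$. Then $T$ is an affine space over $E=\Hom(N,\pm1)\cong\FF_2^3$. Choose an origin and write $V_t=\CC x_t$ for $t\in E$. We identify $N$ with $E^*$, written additively, so that $n$ is represented by $\diag((-1)^{n(t)})$. The group $Q=G/N$ acts on $E$ by affine maps, and this action is free by Lemma \ref{basic}(e). So $|Q|\le8$. We view the nonzero elements of $E$ and $N$ as the points and lines of the Fano plane.

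The module $U=\langle x_t^2\rangle$ has twice the character of $W$, so $U\cong W\oplus W$. If $|Q|=8$, the lines $\CC x_t^2$ are permuted transitively, so a one-dimensional constituent of $U$ would have multiplicity one. Therefore
\begin{equation}\label{noeig}
\text{if }|Q|=8,\text{ then }\Gamma\text{ has no common eigenvector in }U.
\end{equation}
In particular $Q$ is not $\ZZ_8$ or $H_8$, because a lift of $Q$ to $\GL(U)$ would fix the sum of the translates of $x_0^2$.

If $Q$ consists of translations, then $N$ is central, and squaring in $G$ induces a quadratic map $q\colon Q\to N$. For $s\ne0$ we have $q(s)\neq0$. We also have $q(s)(s)=0$, since a matrix commutes with its square. So \emph{$q(s)$ is a line through the point $s$}. Let $m(L)$ be the number of points with $q(s)=L$.

\begin{lemma}\label{trans}
Suppose that $Q$ consists of translations. If $g,h\in\Gamma$ lie over distinct points $s,s'$ of a line $L$, their commutator $c\in\tN$ acts on $U$ as the scalar
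\begin{equation}\label{comm}
c^2=(-1)^{3-m(L)} .
\end{equation}
Moreover, $q$ determines $\Gamma$.
\end{lemma}

\begin{proof}
The image of $c$ in $N$ is $q(s)+q(s')+q(s+s')$. The identity $[g^2,h]=gcg^{-1}\cdot c$ therefore gives $c^2=(-1)^e$, where
\[
e=q(s)(s')+q(s')(s)+q(s+s')(s).
\]
Each term vanishes exactly when the line in it is $L$. This proves \eqref{comm}.

Choose lifts $g_i$ of a basis of $Q$. Their action on $\tN$ is known, and $q$ determines each $[g_i,g_j]$ up to sign. Multiplying $g_i$ by an element of $\tN$ that anticommutes with $g_j$ alone changes this one sign. Rescaling the $g_i$ then normalizes their squares. This fixes a presentation of $\Gamma$.
\end{proof}

\begin{prop}\label{seven}
If $|N|=8$, then $G$ lies in one of at most ten conjugacy classes, described in the proof.
\end{prop}

\begin{proof}
\emph{Case 1: $Q$ consists of translations.} By Lemma \ref{trans} it suffices to classify $(Q,q)$ up to $\GL(E)$. There is one class with $|Q|=1$ and one with $|Q|=2$.

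Let $|Q|=4$, so that $Q$ is a line $L$. The four points off $L$ are the vertices of a tetrahedron, on which the stabilizer of $L$ acts as $S_4$. The other six lines are its edges, with opposite edges meeting on $L$. So $q$ selects at most one edge from each opposite pair. There are five possibilities: no edge, one edge, two adjacent edges, a triangle, or a star.

Let $Q=E$. The values of a quadratic map on $\FF_2^3$ sum to zero, so the lines with $m(L)$ odd sum to zero. Their number is odd, and it is not $7$, by \eqref{noeig} and \eqref{comm}. Neither one nor five distinct lines can sum to zero. So there are three of them, $L_1,L_2,L_3$, through a common point $P$.

The set of points sent to a line lies on that line. If $q(P)=L_1$, then $m(L_2)=m(L_3)=1$. Let $b\in L_2$ and $c\in L_3$ be the points other than $P$ not sent to these lines. If $m(L_1)=3$, then $b$ and $c$ are both sent to the line $bc$. If $m(L_1)=1$, the four remaining points fall into two pairs, each sent to the line that it spans. These lines miss $P$, so the pairs are $\{a,b\}$ and $\{a',c\}$, where $L_1=\{P,a,a'\}$. After exchanging $L_2$ and $L_3$ we may assume $a=b+c$. Since $P,b,c$ is a basis of $E$, there are two classes, with nonzero multiplicities $(3,1,1,2)$ and $(1,1,1,2,2)$.

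\emph{Case 2: $Q$ contains an element that is not a translation.}
An affine map of $E$ with linear part of order two has the form
\[
g(t)=t+\ell(t)s+b,\qquad \ell\ne0,\quad s\ne0,\quad \ell(s)=0,
\]
and it acts on $N$ by $n\mapsto n+n(s)\ell$. Suppose that $g\in G$ induces an involution of this form. Then $\ell(b)=0$, and $b\ne0,s$ by freeness. The element $g^2\in N$ vanishes on the displacements $b$ and $b+s$, because its lift commutes with that of $g$. So $g^2=\ell$. Then $gn$ is an involution outside $N$ whenever $n(s)=1$, which is absurd. Hence all involutions of $Q$ are translations.

So some $g\in\Gamma$ has order $4$ in $Q$, and it has the above form with $\ell(b)=1$. In suitable coordinates $g(t)=(t_1+1,\,t_2+t_1,\,t_3)$ and $s=(0,1,0)$. The matrix $g^4\in\tN$ is nonscalar and constant on the orbits of $g$, so we may rescale to get $g^4=\diag((-1)^{t_3})$. If $|Q|=4$, this determines $\Gamma$, and $G=\ZZ_2^2\rtimes\ZZ_8$.

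If $|Q|=8$, then $Q=\ZZ_4\times\ZZ_2$, since its involutions commute and it is not $\ZZ_8$ or $H_8$. Its involutions commute with $g$, so they form the line $L=\{t_1=0\}$. For $s'\in L$ the element $q(s')$ is fixed by $g$, so this line passes through $s$. Also $q(s)=t_3\neq L$. Hence $m(L)=2$. By \eqref{comm}, a lift $h$ of $s'\ne s$ anticommutes with $g^2$ on $U$. But $[g,h]$ and $h^2$ are scalars on $U$, so there $[g^2,h]=[g,h^2]=1$. This is a contradiction.
\end{proof}

\section{Results}\label{results}

We first write down groups for the cases found above. Use coordinates $x_k$ with $k\in\ZZ_8$. Put $\tau(x_k)=\xi^kx_k$, where $\xi$ is a primitive eighth root of unity. For odd $r$ let $[r,s]$ be the permutation $x_k\mapsto x_{rk+s}$, and put $\sigma=[1,1]$ and $\rho=[3,1]$. Then
\[
[r,s]\,\tau\,[r,s]^{-1}=\xi^{-rs}\tau^r,\qquad \langle\sigma^2,\rho\rangle=H_8 .
\]
This gives the groups listed with generators in Table \ref{tab}. The only permutation of order two that occurs in them is $\sigma^4$. So, as in \cite{BH}, all their involutions lie in $\langle\tau,\sigma^4\rangle=\ZZ_8\times\ZZ_2$, and hence in $\langle\tau^4,\sigma^4\rangle$.

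For $|N|=8$ use coordinates $x_t$ with $t\in\{0,1\}^3$. The group of Case 2 is obtained by changing one entry of the permutation matrix of $g$, in the orbit $t_3=1$, to $-1$. For Case 1, let $\pi_j$ be the permutation flipping $t_j$, and put $D_j=\diag(i^{t_j})$ and $D_{jk}=\diag((-1)^{t_jt_k})$. These matrices normalize $\tN$ and are commuting involutions modulo $\tN$. So the groups
\[
G_4=\langle N,\ D_{12}\pi_1,\ D_3\pi_2,\ D_1\pi_3\rangle,\qquad
G_5=\langle N,\ D_3D_{23}\pi_1,\ D_3\pi_2,\ D_1\pi_3\rangle
\]
have $Q=E$. In an element over $s$, a factor $D_j$ contributes $(1+s_j)t_j$ to $q(s)$, and a factor $D_{jk}$ contributes $s_jt_k+s_kt_j$. The values of $q$ are therefore
\[
\begin{array}{c|ccccccc}
s&100&010&110&001&011&101&111\\ \hline
G_4&t_2&t_3&t_1+t_2+t_3&t_1&t_1&t_2&t_1+t_2\\
G_5&t_3&t_3&t_3&t_1&t_1&t_2&t_2+t_3
\end{array}
\]
None is zero, so all involutions lie in $N$, and these are the two configurations with $Q=E$. The subgroups of $G_5$ over the lines $t_3$, $t_1$, $t_2$, $t_1+t_2$, $t_1+t_3$ give no edge, one edge, two edges, the triangle and the star. Their subgroups give the cases $|Q|\le2$. The star group is abelian, since its three values of $q$ sum to zero. By \eqref{comm} it contains $\ZZ_4\times\ZZ_4$ with $\zeta=i$, which is the first entry of (iv).

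\begin{table}[ht]
\caption{The free actions. Numbers from the GAP library are given only as labels for comparison with \cite{H}.}\label{tab}
\small
\begin{tabular}{|lll|lll|}
\hline
Group&Number&Action&Group&Number&Action\\ \hline
\multicolumn{6}{|c|}{One involution}\\ \hline
$\ZZ_2$&(2,1)&$\tau^4$&$\ZZ_8$&(8,1)&$\tau$\\
$\ZZ_4$&(4,1)&$\tau^2$&$H_8$&(8,4)&$\sigma^2,\rho$\\ \hline
\multicolumn{6}{|c|}{Three involutions}\\ \hline
$\ZZ_2^2$&(4,2)&$\tau^4,\sigma^4$&$\ZZ_8\times\ZZ_4$&(32,3)&$\tau,\sigma^2$\\
$\ZZ_4\times\ZZ_2$&(8,2)&$\tau^2,\sigma^4$&$\ZZ_8\rtimes_5\ZZ_4$&(32,4)&$\tau,[5,2]$\\
$\ZZ_2\times\ZZ_4$&(8,2)&$\tau^4,\rho$&$\ZZ_8\rtimes_3\ZZ_4$&(32,13)&$\tau,\rho$\\
$\ZZ_4^2$&(16,2)&$\tau^2,\sigma^2$&$\ZZ_4\rtimes H_8$&(32,35)&$\tau^2,\sigma^2,\rho$\\
$\ZZ_4^2$&(16,2)&$\zeta=i$&$G_1=\ZZ_8^2$&(64,2)&$\tau,\sigma$\\
$\ZZ_4\rtimes_3\ZZ_4$&(16,4)&$\tau^2,\rho$&$G_2=\ZZ_8\rtimes_5\ZZ_8$&(64,3)&$\tau,[5,1]$\\
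$\ZZ_8\times\ZZ_2$&(16,5)&$\tau,\sigma^4$&$G_3=\ZZ_8\rtimes H_8$&(64,179)&$\tau,\sigma^2,\rho$\\
$\ZZ_2\times H_8$&(16,12)&$\tau^4,\sigma^2,\rho$&&&\\ \hline
\multicolumn{6}{|c|}{Seven involutions}\\ \hline
$\ZZ_2^3$&(8,5)&$|Q|=1$&$(\ZZ_4\times\ZZ_2)\rtimes\ZZ_4$&(32,2)&triangle\\
$\ZZ_4\times\ZZ_2^2$&(16,10)&$|Q|=2$&$\ZZ_4^2\times\ZZ_2$&(32,21)&star\\
$\ZZ_2^2\times H_8$&(32,47)&no edge&$\ZZ_2^2\rtimes\ZZ_8$&(32,5)&$Q=\ZZ_4$\\
$\ZZ_2\times(\ZZ_4\rtimes_3\ZZ_4)$&(32,23)&one edge&$G_4$&(64,68)&$(1,1,1,2,2)$\\
$(\ZZ_4\times\ZZ_2)\rtimes\ZZ_4$&(32,2)&two edges&$G_5$&(64,72)&$(3,1,1,2)$\\ \hline
\end{tabular}
\end{table}

\begin{theorem}\label{main}
A nontrivial finite subgroup $G\subset\PGL(8,\CC)$ acts freely on some complete intersection of four quadrics if and only if it is conjugate to one of the $29$ pairwise nonconjugate groups of Table \ref{tab}. For each of them, these complete intersections form an irreducible family. If $|G|\le32$, the general member is smooth. If $|G|=64$, the singularities of the general member are exactly $64$ nodes, and no member is smooth.
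\end{theorem}

Section \ref{class} shows that there are no other groups, and the invariants used there distinguish the entries. Irreducibility is Lemma \ref{basic}(a). Every entry of order at most $16$ lies in $\langle\tau,\sigma^2\rangle$, in $\langle\tau^2,\sigma^2,\rho\rangle$, or in one of the five subgroups of $G_5$ above. It remains to treat the entries of order $32$ and $64$, which we do in Section \ref{ci}. The last assertion then follows because smoothness is an open condition.

\begin{remark}
The table in the arXiv version of \cite{H} omits $(32,23)$ and records only one of the two actions of $\ZZ_4^2$. Both missing actions are subgroups of Hua's groups of order $64$. The group $(32,23)$ does occur in Braun's search; see manifold 7861 in the tables of \cite{CGL}. Hua left open whether both actions of $(32,2)$ extend to a group of order $64$. As we have seen, both lie in $G_5$.
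\end{remark}

\section{The complete intersections}\label{ci}

\subsection{Singular points and fixed points}

Let $W$ be a four-dimensional space of quadrics with zero scheme $X$. As in the Cayley trick, consider the function $F(w,p)=w(p)$ for nonzero $w\in W$ and $p\in V^*$. At a critical point, $[p]$ lies on $X$ and the quadric $w$ is singular at $p$. So critical points lie over exactly those points of $X$ where the Jacobian has rank less than $4$. If there are only finitely many of the latter, $X$ is a complete intersection and they are its singular points.

Call a critical point \emph{nondegenerate} if the Hessian has corank $2$, the least allowed by the two scalings. In an affine chart $F=w+\sum_{k=1}^3w_kq_k$. Nondegeneracy then says that $dq_1,dq_2,dq_3$ are independent at $p$ and that the Hessian of $w$ is nondegenerate on their common kernel. In that case $[p]$ is a node, and it determines $[w]$.

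\begin{lemma}\label{free}
Let $G$ be a $2$-group preserving $X$. Suppose that each involution has a traceless lift of order two acting trivially on $W$. Then $G$ acts freely on $X$, provided that no critical point has $p$ in an eigenspace of an involution.
\end{lemma}

\begin{proof}
A point $[p]\in X$ with nontrivial stabilizer lies in an eigenspace of an involution. The differentials at $p$ of the quadrics vanish on $p$ and on the other, four-dimensional, eigenspace. So they have rank at most $3$.
\end{proof}

The hypothesis on lifts will be evident in every case below. For a $4\times4$ matrix $M=(m_{kj})$ and a nonempty set $I$ of rows, put
\[
\Phi_I(\lambda,z)=\sum_{k\in I}\sum_{j=1}^4\lambda_km_{kj}z_j^2,\qquad \lambda\in(\CC^*)^I,\quad z\in\CC^4\setminus0 .
\]
Write $z^2$ for the vector $(z_j^2)$. Call $M$ \emph{quaternionic} if it is skew-symmetric, with $m_{12},m_{13},m_{14}$ general and $m_{34}=\pm m_{12}$, $m_{24}=\pm m_{13}$, $m_{23}=\pm m_{14}$.

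\begin{lemma}\label{minors}
If no minor of $M$ vanishes, then $\Phi_I$ has no critical points. If $M$ is quaternionic, then $\Phi_I$ has critical points exactly when $|I|$ is odd. They are nondegenerate, the vectors $\lambda$ and $z^2$ are unique up to scale, $z$ has support $I$, and $(Mz^2)_k\ne0$ for $k\notin I$.
\end{lemma}

\begin{proof}
Let $J$ be the support of $z$. The point is critical if and only if $\lambda$ and $z^2$ lie in the left and right kernels of the submatrix $M_{IJ}$. Then all maximal minors of $M_{IJ}$ vanish, which proves the first claim.

Let $M$ be quaternionic. Its Pfaffian is nonzero. A $2\times2$ minor is a monomial or a signed sum of two distinct monomials. A nonprincipal $3\times3$ minor is, up to sign, the Pfaffian times an off-diagonal entry. So the vanishing minors are exactly the principal ones of odd size, and $I=J$ must have odd size. For such $I$, the kernel of $M_{II}$ is spanned by a vector with no zero entry. Adding a row or column to $M_{II}$ gives full rank, so $(Mz^2)_k$ and $(\lambda M)_k$ are nonzero for $k\notin I$. Use the $z_j^2$ with $j\in I$ as local coordinates. Then $\Phi_I$ is the bilinear form $M_{II}$, whose Hessian has corank $2$, plus the nondegenerate sum $\sum_{j\notin I}(\lambda M)_jz_j^2$.
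\end{proof}

\subsection{Seven involutions}

Suppose that $W$ is spanned by
\begin{equation}\label{diag}
q_k=x_k^2+\sum_{j=1}^4m_{kj}y_j^2,\qquad k=1,\dots,4 .
\end{equation}
At a critical point of $F=\sum w_kq_k$ let $I$ be the support of $(w_k)$. Then $y\ne0$, and $x_k=0$ for $k\in I$. We have
\[
F=\Phi_I(w,y)+\sum_{k\in I}w_kx_k^2+\sum_{k\notin I}w_kq_k .
\]
Both sums vanish to second order at the point, so $\Phi_I$ is critical there. Hence $X$ is smooth if no minor of $M$ vanishes.

If $M$ is quaternionic, then $x_k^2=-(My^2)_k\ne0$ for $k\notin I$. These $q_k$ can replace the $x_k$ as local coordinates, so the critical point is nondegenerate. Conversely, each of the eight sets $I$ of odd size gives eight such points $[p]$, differing in the signs of the four nonzero coordinates $y_j$ ($j\in I$) and $x_k$ ($k\notin I$). So $X$ has exactly $64$ nodes.

\begin{prop}
Theorem \ref{main} holds for the entries of order $32$ and $64$ with seven involutions.
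\end{prop}

\begin{proof}
The operators of $\Gamma$ on $U$ span an algebra $R$, with one basis element $e_s$ for each $s\in Q$. The map $r\mapsto r(x_t^2)$ identifies $R$ with the span of the squares in the $Q$-orbit of $t$. After rescaling the coordinates, it sends basis elements to squares.

If $|Q|=4$, then $U=R\oplus R$. Take $W=\{(r,ra):r\in R\}$ with $a=\sum a_se_s$ general. This is an invariant space of the form \eqref{diag}, where $M$ is the matrix of right multiplication by $a$. Up to nonzero constants, each row and column of $M$ contains each $a_s$ once, so the minors of size $1$ and $2$ are nonzero. The element $a$ is invertible and $a^{-1}$ is again general, so the minors of size $4$ and $3$ are nonzero too. Thus $X$ is smooth, and the action is free by Lemma \ref{free}.

If $Q=E$, then $U=R$. By \eqref{comm} the commutators of the $e_s$ define a nonzero alternating form on $E$. Let $\{0,P\}$ be its radical and $L$ a complement. After scaling, $e_P$ is central with $e_P^2=1$, and the $e_s$ with $s\in L$ are the quaternion units. They span an algebra $\mathbb H$ isomorphic to that of $2\times2$ matrices, and $R\cong\mathbb H\times\mathbb H$. The left ideals $W$ with $W\oplus W\cong R$ are
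\[
W=\{(r,r'): ru=r'v=0\},\qquad ([u],[v])\in\PP^1\times\PP^1 .
\]
For $[u]\ne[v]$ define $a\in\mathbb H$ by $au=-u$ and $av=v$. Then $W=\mathbb H(1+ae_P)$. This has the form \eqref{diag}, where $M$ is right multiplication by $a$ on $\mathbb H$. For general $u,v$, the element $a$ is a multiple of a general pure quaternion. So $M$ is quaternionic after rescaling the $y_j$, and $X$ has exactly $64$ nodes.

The indices in $E$ of the four nonzero coordinates of a node sum to $|I|P=P\neq0$. So they do not lie in an affine plane, and the node lies in no eigenspace of an involution. By Lemma \ref{free} the action is free.
\end{proof}

\subsection{Three involutions}

Let $a,b,c$ be general, and extend $(a_0,a_1,a_2,a_3)=(a,b,c,b)$ with period $4$. The quadrics of Gross and Popescu \cite{GP} are
\[
q_k=\sum_{j\in\ZZ_8}a_jx_{k+j}x_{k-j}
=a(x_k^2+x_{k+4}^2)+2b(x_{k+1}x_{k-1}+x_{k+3}x_{k-3})+2c\,x_{k+2}x_{k-2},
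\]
where $k\in\ZZ_4$. Let $W$ be their span. It is invariant, since $\tau q_k=i^kq_k$ and $[r,s]q_k=q_{rk+s}$.

\begin{prop}\label{gp}
Theorem \ref{main} holds for $G_1$, $G_2$ and $G_3$.
\end{prop}

\begin{proof}
Put $u_k=x_k+x_{k+4}$ and $v_k=x_k-x_{k+4}$. Then $F=2\sum w_kq_k$ is the sum of the four binary forms
\begin{align*}
f_1&=(aw_1-cw_3)v_1^2+2b(w_2-w_0)v_1v_3+(aw_3-cw_1)v_3^2,\\
f_2&=(aw_1+cw_3)u_1^2+2b(w_0+w_2)u_1u_3+(aw_3+cw_1)u_3^2,\\
f_3&=(aw_0-cw_2)v_0^2+2b(w_1-w_3)v_0v_2+(aw_2-cw_0)v_2^2,\\
f_4&=(aw_0+cw_2)u_0^2+2b(w_1+w_3)u_0u_2+(aw_2+cw_0)u_2^2,
\end{align*}
one on each weight plane of $\langle\tau^4,\sigma^4\rangle$. Put $z=(w_0+w_2,\ w_0-w_2,\ w_1+w_3,\ w_1-w_3)$. The map $w\mapsto f_t$ is onto the space of binary forms, and its kernel is the $z_t$-axis. With $A=(a+c)^2/4$, $B=(a-c)^2/4$ and $C=b^2$, we find
\[
\begin{pmatrix}\det f_1\\-\det f_2\\-\det f_3\\ \det f_4\end{pmatrix}=Mz^2,\qquad
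M=\begin{pmatrix}0&-C&B&-A\\ C&0&-A&B\\ -B&A&0&C\\ A&-B&-C&0\end{pmatrix}.
\]
This matrix is quaternionic.

Let $(w,p)$ be a critical point, with components $p_t$ in the four planes, and put $I=\{t:p_t\ne0\}$. For $t\in I$ the form $f_t$ is singular at $p_t$. If it were zero, $z$ would lie on the $z_t$-axis and the other three forms would be nondegenerate. Then $I=\{t\}$ and every binary form would vanish at $p_t$, which is impossible. So $f_t$ has rank one. In coordinates $(x,y)$ on its plane, with kernel $y=0$, the coefficient $\gamma_t$ of $y^2$ is nonzero. Completing the square near $(w,p)$ gives $f_t=\gamma_ty_t'^2+\lambda_t(Mz^2)_t$, where $y'_t$ and $\lambda_t=\pm x^2/\gamma_t$ can replace $x,y$ as local coordinates. Hence
\[
F=\Phi_I(\lambda,z)+\sum_{t\in I}\gamma_ty_t'^2+\sum_{t\notin I}f_t .
\]
Again both sums vanish to second order, so Lemma \ref{minors} applies. It shows that $z$ has support $I$, so $|I|=3$, since $f_t\ne0$ for $t\in I$. It also shows that the remaining form $f_t$ is nondegenerate, and hence so is the critical point.

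Conversely, each of the four sets $I$ of size three gives four points $[z]$. For each of them $\lambda$ determines the three nonzero $p_t$ up to signs, which gives four points $[p]$. So $X$ has exactly $64$ nodes. An eigenspace of an involution is a sum of only two weight planes, so $G_1$, $G_2$, $G_3$ act freely by Lemma \ref{free}.

For each of these groups $W$ is irreducible, because its $\tau$-eigenlines are permuted transitively. As $\dim U=12$, the parameters $a,b,c$ account for all of $\Hom_\Gamma(W,U)$. So $X$ is the general member of the whole family.
\end{proof}

\begin{prop}
Theorem \ref{main} holds for the four entries of order $32$ with three involutions.
\end{prop}

\begin{proof}
We smooth the threefold $X$ of Proposition \ref{gp} equivariantly. Choose $y_1,y_2,y_3$ with $2y_1y_3=a$, $y_2^2=-b$ and $y_1^2+y_3^2=c$, and put
\[
p=(0,y_1,y_2,y_3,0,-y_3,-y_2,-y_1),\qquad w=\sum_{k\in\ZZ_4}a_kq_k .
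\]
Substitution shows that $[p]\in X$. The derivative $\partial w/\partial x_m=2\sum_ka_ka_{m-k}x_{2k-m}$ vanishes at $p$, because $k\mapsto m-k$ changes its sign there. So $(w,p)$ is a critical point. Since $G_3$ acts freely on the $64$ nodes, all other critical points are its $G_3$-translates, up to scale.

The quadrics $q'_k=x_k^2+x_{k+4}^2$ transform like the $q_k$, and their values at $p$ are $(0,c,-2b,c)$. For each group $G$ define a linear map $\delta\colon W\to U$ as follows.
\[
\begin{array}{c|c|c}
G&(\delta q_0,\delta q_1,\delta q_2,\delta q_3)&(\delta w)(p)\\ \hline
\langle\tau,\sigma^2\rangle,\ \langle\tau,[5,2]\rangle&(q'_0,-q'_1,q'_2,-q'_3)&-4bc\\
\langle\tau,\rho\rangle&(q'_0,q'_1,-q'_2,-q'_3)&2bc\\
\langle\tau^2,\sigma^2,\rho\rangle&(q'_2,q'_3,q'_0,q'_1)&2b(c-a)
\end{array}
\]
In each row $\delta$ commutes with $G$, and it commutes up to sign with the generators $\tau,\sigma^2,\rho$ of $G_3$. So $(\delta w)(p)\neq0$ at every critical point. This means that the equations $q_k+\varepsilon\,\delta q_k=0$ on $\PP^7\times\CC$ have a Jacobian of rank $4$ along the fibre $\varepsilon=0$, and hence along all nearby fibres. By generic smoothness the general fibre is a smooth complete intersection. It is $G$-invariant, and the action is free by Lemma \ref{free}.
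\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Small resolutions}\label{res}

In \cite{GP,BH,H} the nodal threefolds are resolved by blowing up abelian surfaces. We do not revisit those surfaces, but the existence of the resolutions follows from Theorem \ref{main} for all five groups at once. Only here do we use a theorem of Namikawa and Steenbrink \cite[Theorem 1.3]{NS}: a $\mathbb Q$-factorial projective threefold with isolated rational hypersurface singularities, trivial canonical bundle and $H^1(\cO)=0$ is smoothable.

\begin{corollary}
Let $G$ be one of $G_1,\dots,G_5$, and let $X$ be general in its family. Then $X$ has a projective small resolution $\widetilde X$ on which $G$ acts freely, and $\widetilde X/G$ is a smooth Calabi--Yau threefold with fundamental group $G$.
\end{corollary}

\begin{proof}
The quotient $Y=X/G$ has a single node. The proof of Lemma \ref{lef} with $k=0$ shows that $G$ acts trivially on $H^3(\cO_X)$, so $K_Y$ is trivial. A smoothing of $Y$ would lift to a smoothing of its \'etale cover $X$ with a free $G$-action. Since $H^2(\cO_X)=0$ and $H^1(\cO_X(k))=0$, the bundle $\cO_X(1)$ would extend uniquely, along with its sections and the four quadrics. So $G$ would act freely and projectively on a smooth intersection of four quadrics, contradicting Theorem \ref{main}.

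Hence $Y$ is not $\mathbb Q$-factorial, and some prime divisor is not Cartier at the node. Blowing it up gives a projective small resolution of $Y$. Let $\widetilde X$ be its pullback to $X$. The Lefschetz theorem shows that $X$ is simply connected, and replacing nodes by copies of $\PP^1$ does not change the fundamental group.
\end{proof}

\end{document}
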